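# A short proof of the Fujiwara–Tonchev characterization of one-ebit quantum LDPC codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiwara and Tonchev proved that a homogeneous entanglement-assisted quantum LDPC code has girth greater than four and requires exactly one ebit if and only if its parity-check matrix is the incidence matrix of a nontrivial odd-replicate pairwise balanced design. We give a direct proof in a few lines. The only linear algebra it needs is that a one-dimensional binary vector space has exactly one nonzero vector. The argument also applies to pairs of different parity-check matrices, and its first step gives lower bounds on the number of ebits.

## 1. Background

All matrices are binary and have at least one row and one column. Products and ranks are taken over $\mathbb F_2$.

In the entanglement-assisted formalism of Brun, Devetak and Hsieh [1], two parity-check matrices $H_1,H_2$ with the same number of columns define a quantum code through the CSS construction. This code requires $\operatorname{rank}(H_1H_2^T)$ ebits [2, Corollary 1]. It is *homogeneous* if $H_1=H_2=H$. As in [3], this formula serves only to turn the question about codes into a question about matrices. The proofs below use no cited result.

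**Previous results.** Hsieh, Yen and Hsu [4] obtained one-ebit codes of girth six from finite geometries. Fujiwara, Clark, Vandendriessche, De Boeck and Tonchev [5] obtained them from Steiner 2-designs with odd replication number, for which $HH^T$ is the all-one matrix. Fujiwara and Tonchev [3, Theorems II.1 and II.3] then gave the complete characterization, Theorem 1 below, whose substance is the necessity direction. Theirs is the only proof of necessity that I know of. The other work on one-ebit codes that I know, such as [6, 7, 8], concerns constructions.

**What is new.** The main contribution is a simpler proof of necessity, under the same hypotheses and with the same conclusion. It is given in Section 3 and compared with the original in Section 4. Section 5 contains two by-products, which are not needed for the main theorem.

## 2. The theorem

The rows of $H$ are indexed by *checks* and its columns by *bits*. Check $x$ *contains* bit $b$ if $H_{xb}=1$. This relation defines the bipartite *Tanner graph*. Its girth is greater than four, meaning that it has no 4-cycle, exactly when any two distinct checks share at most one bit.

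A *pairwise balanced design* (PBD) of index one is a finite set of points with a family of subsets, called blocks, such that any two distinct points lie in exactly one block. It is *odd-replicate* if every point lies in an odd number of blocks. It is *trivial* if it has no blocks, or if its only block is the whole point set. Its incidence matrix has rows indexed by points and columns by blocks.

The paper [3] assumes throughout that all row and column weights are at least two. We write this assumption into condition (a).

**Theorem 1 (Fujiwara–Tonchev).** *For a binary matrix $H$, the following are equivalent.*

**(a)** *All row and column weights are at least two, the girth is greater than four, and $\operatorname{rank}(HH^T)=1$, that is, the code requires exactly one ebit.*

**(b)** *Any two distinct checks share exactly one bit, every check has odd size greater than one, and every bit lies in more than one check.*

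**(c)** *$H$ is the incidence matrix of a nontrivial odd-replicate PBD of index one whose blocks all have size greater than one.*

The equivalence (a)⇔(b) is Theorem II.1 of [3], and (a)⇔(c) is Theorem II.3.

## 3. The proof

Put $G=HH^T$. Thus $G_{xy}$ is the parity of the number of bits shared by checks $x$ and $y$, and $G_{xx}$ is the parity of the size of $x$.

**(a)⇒(b).** Every check $x$ contains a bit, and that bit lies in another check $x'$. The two checks share no second bit, so

$$G_{xx'}=G_{x'x}=1. \tag{1}$$

Thus no row of $G$ is zero. The row space of $G$ has only one nonzero vector, so all rows of $G$ are equal. Hence, for all checks $x$ and $y$,

$$G_{xy}=G_{y'y}=1.$$

For $x\ne y$, this says that $x$ and $y$ share a bit, and hence exactly one. For $x=y$, it says that $x$ has odd size. The rest of (b) is the weight assumption.

**(b)⇒(a).** The weight and girth conditions are immediate. Every entry of $G$ is $1$, so $G$ has rank one.

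**(b)⇔(c).** Read checks as points and bits as blocks. Both conditions then say that $H$ describes an odd-replicate PBD of index one with all blocks of size at least two. In addition, (b) says that no point lies in just one block, while (c) says that the design is nontrivial.

These two additions are equivalent. In a trivial odd-replicate design, every point lies in just one block. Conversely, if some point lies in just one block, that block contains every other point too. A second block would repeat a pair, so the design is trivial. ∎

## 4. Comparison with the original proof

The proof of necessity in [3] has five steps.

1. Choose a nonzero entry of $G$, and let $R$ be the support of its column. Use symmetry and the rank condition to show that $G$ is all-one on $R\times R$.
2. Deduce the intersection and parity conditions for the checks in $R$.
3. Suppose that some check lies outside $R$, and observe that it is disjoint from every check in $R$.
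4. Use the column weights to find a second check outside $R$ that meets it.
5. Use the rank condition again to show that these two checks are orthogonal. This gives a 4-cycle, a contradiction.

That proof is already elementary, and the observation behind (1) appears in its last two steps. It is also the familiar reason why $HH^T=0$ forces 4-cycles; see MacKay, Mitchison and McFadden [9].

The simplification comes from applying this observation to every check *before* using the rank. Once zero rows are excluded, rank one just means that all rows are equal. There is then no all-one submatrix to construct, no division of the checks into two classes, and no argument by contradiction. The rank hypothesis is used once, and one equation gives both the intersection condition and the parity condition.

The easy implication (b)⇒(a) is the same as in [3, 5]. The translation (b)⇔(c) is also that of [3], with the role of nontriviality written out.

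## 5. Two by-products

### Two different matrices

Fujiwara and Tonchev leave the case $H_1\neq H_2$ to future work. Their argument uses a principal submatrix of a symmetric matrix. Ours needs only that $G$ has no zero row or column, so it also works for rectangular $G$. It therefore covers pairs with no 4-cycle between the two matrices, a property of the one-ebit codes in [6, 7, 8].

**Proposition 2.** *Let $H_1,H_2$ have the same number of columns and no zero row or column. Suppose that each check of $H_1$ shares at most one bit with each check of $H_2$. Then $\operatorname{rank}(H_1H_2^T)=1$ if and only if each check of $H_1$ shares exactly one bit with each check of $H_2$.*

*Proof.* Every check of either matrix contains a bit, and that bit lies in a check of the other matrix. These two checks share exactly one bit. So $G=H_1H_2^T$ has no zero row or column. If $G$ has rank one, its rows are all equal, so each column is constant and therefore all-one. Thus each check of $H_1$ meets each check of $H_2$, necessarily in exactly one bit. Conversely, that condition makes $G$ all-one, and so of rank one. ∎

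The "if" direction is used by Fujiwara and Hsieh [6]. The proposition shows that their intersection pattern is forced under these hypotheses.

### More than one ebit

**Proposition 3.** *Let $H$ have $m$ rows, girth greater than four, and all row and column weights at least two. Let $\rho$ be its largest row weight, $\mu$ its largest column weight, and $c=\operatorname{rank}(HH^T)$.*

1. *We have $c\ge m/(1+\rho(\mu-1))$.*
2. *If the girth is greater than six, then $c\ge\mu$.*

*Proof.* Put $G=HH^T$.

*Part 1.* Choose $c$ rows of $G$ that span its row space. Equation (1) did not use the rank, so $G$ has no zero column. Every column therefore has a one in some chosen row. A check meets at most $\rho(\mu-1)$ other checks, so each row of $G$ has at most $1+\rho(\mu-1)$ ones. Hence $m\le c\,(1+\rho(\mu-1))$.

*Part 2.* Take a bit $b$ lying in $\mu$ checks $x_1,\dots,x_\mu$. For each $i$, choose a bit $b_i\ne b$ in $x_i$ and a check $y_i\ne x_i$ containing $b_i$. The checks $x_i$ and $y_i$ share only $b_i$. So $G_{x_iy_i}=1$, and $y_i$ does not contain $b$. In particular, $y_i$ is none of $x_1,\dots,x_\mu$.

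Suppose that $y_i$ shares a bit $d$ with $x_j$, where $j\ne i$. Then $d\ne b$, because $y_i$ does not contain $b$. Also $d\ne b_i$, because $x_i$ and $x_j$ share only $b$. So $x_i,b,x_j,d,y_i,b_i$ is a 6-cycle, which is excluded.

Hence $(G_{x_jy_i})_{j,i}$ is the $\mu\times\mu$ identity matrix, and $c\ge\mu$. ∎

Part 1 shows that, for bounded weights, the number of ebits grows linearly with the number of checks. Since $\mu\ge2$, Part 2 strengthens [3, Theorem II.4], which states that no homogeneous one-ebit code has girth greater than six.
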